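\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\wf}{\mathfrak{f}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Zeros of Wronskians of Andrews-Gordon series]
{Zeros and congruences for Wronskians of Andrews-Gordon series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milas, Mortenson, and Ono attached a modular form $\calF_k$ of weight
$2k$, a quotient of two Wronskians, to the Andrews-Gordon series of
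modulus $2k+1$. They showed that it lifts the supersingular polynomial
when $2k+1$ is prime, and they conjectured that its nontrivial zeros are
simple and have $j$-invariants in $[0,1728]$ whenever $\calF_k\neq0$.
We prove this conjecture for every $k$, and we locate each zero to
within $O(1/k)$. The proof rests on a formula for $\calF_k$ as the
residue of a quotient of Weierstrass $\sigma$-functions. The same
formula extends their supersingular congruence to every prime $p\geq5$
that divides $2k+1$ to an odd power.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The irreducible characters of a Virasoro minimal model span a
representation of $\SL_2(\Z)$, and so their Wronskians are automorphic.
For the $(2,2k+1)$ models, whose characters are the Andrews-Gordon
series, Milas, Mortenson, and Ono \cite{MMO} found that a quotient of two
such Wronskians behaves much like the Eisenstein series $E_{2k}$. They
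proved the arithmetic side of this analogy and conjectured the analytic
side. Here we prove the conjecture and strengthen the arithmetic.

We begin with notation. For an integer $k\geq2$, put
$$
N:=2k+1,\qquad \lambda:=\sqrt{N/3}.
$$
Let $q:=e^{2\pi i\tau}$ and $D:=q\frac{d}{dq}$, and let $W$ denote the
Wronskian with respect to $D$. The characters in question are
$$
\ch_{i,k}:=q^{\frac{(N-2i)^2}{8N}-\frac1{24}}
\prod_{1\leq l\not\equiv0,\pm i\ (\mathrm{mod}\ N)}\frac1{1-q^l}
\qquad(1\leq i\leq k),
$$
and $\calF_k(\tau)$ is the quotient
\begin{equation}\label{quot}
\frac{W(D\ch_{1,k},\dots,D\ch_{k,k})}{W(\ch_{1,k},\dots,\ch_{k,k})},
\end{equation}
scaled to have leading coefficient $1$ if it is nonzero. By
\cite[Theorems 1.2 and 1.3]{MMO}, it lies in the space $M_{2k}$ of
holomorphic modular forms of weight $2k$ on $\SL_2(\Z)$, and it vanishes
exactly when $k=6t^2-6t+1$ for some $t\geq2$. We call these $k$
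\emph{exceptional}. They are the $k$ for which $\lambda$ is an odd integer.

Write $2k=12m+4d+6\epsilon$ with $d\in\{0,1,2\}$ and
$\epsilon\in\{0,1\}$, so that
$$
m=\lfloor k/2\rfloor-\lceil k/3\rceil,\qquad k+d=3\lceil k/3\rceil.
$$
The \emph{divisor polynomials} $\widetilde F$ and $F$ of a form
$f\in M_{2k}$ are defined by
$$
f=\Delta^mE_4^dE_6^\epsilon\,\widetilde F(f,j),\qquad
F(f,X):=X^d(X-1728)^\epsilon\widetilde F(f,X).
$$
Rankin and Swinnerton-Dyer \cite{RSD} proved that the roots of
$\widetilde F(E_{2k},X)$ are simple and lie in $[0,1728]$. Our main
result is the analogue conjectured in \cite[\S6]{MMO}.

\begin{theorem}\label{zeros}
If $k\geq2$ is not exceptional, then all the roots of
$\widetilde F(\calF_k,X)$ are real and simple, and they lie in the open
interval $(0,1728)$. In particular, every zero of $\calF_k$ in the
standard fundamental domain satisfies $|\tau|=1$.
\end{theorem}

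\begin{remark}
The conjecture is announced for $\widetilde F$ in the introduction of
\cite{MMO}, but is displayed there for $F$. The latter version must
allow for the factor $X^2$, which belongs to $F$ by definition when
$k\equiv1\pmod3$. Theorem~\ref{zeros} shows that $F(\calF_k,X)$ has no
other repeated factor.
\end{remark}

The proof also tells us where the roots are. The function
$$
\mathcal J(\omega):=\frac{64(4\cos^2\omega-1)^3}{\cos^2\omega}
$$
is a decreasing bijection from $[0,\pi/3]$ onto $[0,1728]$.

\begin{theorem}\label{location}
Suppose that $k\geq18$ is not exceptional, and write the roots of
$\widetilde F(\calF_k,X)$ as $\mathcal J(\omega_i)$ with
$0<\omega_1<\dots<\omega_m<\pi/3$. Then
$$
\left|\omega_i-\frac{2\pi}{k}\,i\right|<\frac7k\qquad(1\leq i\leq m).
$$
\end{theorem}

Thus the zeros become equidistributed in $\omega$, whereas those of
$E_{2k}$ become equidistributed in $\arg\tau$.

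Both theorems come from a closed formula for $\calF_k$. Milas
\cite[\S1]{M1} posed the problem of finding another description of these
forms, and the next result supplies one. Let $\sigma(z)$ be the
Weierstrass function of the lattice $\Lambda:=\Z+\Z\tau$, and let
$$
Q_l(X):=\frac1{(2l)!}\prod_{i=1}^l\left((2i-1)^2-X^2\right).
$$

\begin{theorem}\label{formula}
If $k\geq2$, then
$$
\Res_{z=0}\ \frac{\sigma(2\lambda z)}{2\sigma(\lambda z)\,\sigma(z)^{N}}
=\pi^{2k}Q_k(\lambda)\,\calF_k(\tau).
$$
\end{theorem}

This formula has arithmetic consequences too. For a prime $p\geq5$, let
$S_p(X)\in\mathbb F_p[X]$ be the monic polynomial whose roots are the
supersingular $j$-invariants, and let $\widetilde S_p(X)$ be the same
polynomial with any roots $0$ and $1728$ removed. Theorem~1.5 of
\cite{MMO} states that $F(\calF_k,X)\equiv S_p(X)\pmod p$ when $N=p$. Our
extension involves Ramanujan's series (see \cite{AOS}, \cite{BY})
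$$
V_{2t}:=\frac{(24D)^t\eta}{\eta},\qquad
V_0=1,\quad V_2=E_2,\quad V_4=3E_2^2-2E_4,\ \dots,
$$
where $\eta$ is Dedekind's function.

\begin{theorem}\label{cong}
Let $p\geq5$ be prime.
\begin{enumerate}
\item Suppose that $a:=\mathrm{ord}_p(N)$ is odd, and write
$N=p^{(a+1)/2}(2t+1)$. Then $\calF_k$ is $p$-integral,
$$
\calF_k\equiv V_{2t}\pmod p,
$$
and $S_p(X)\widetilde S_p(X)^t$ divides $F(\calF_k,X)$ modulo $p$. For
these $k$, we have $\calF_k\equiv1\pmod p$ if and only if $N=p$.
\item Suppose that $p\equiv\pm5\pmod{12}$ and $N=p+4$. Then $\calF_k$ is
$p$-integral, $\calF_k\equiv E_4\pmod p$, and
$F(\calF_k,X)\equiv X\,S_p(X)\pmod p$.
\end{enumerate}
\end{theorem}

\begin{example}
If $N=3p$, then $\calF_k\equiv E_2\pmod p$. The cases
$p=17,29,31,41,43,53$ of the last congruence in (2) are the six examples
recorded at the end of \cite[\S5]{MMO}.
\end{example}

Several other papers have built on \cite{MMO}. Daugherty \cite{Da}
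bounded the primes at which $\calF_k$ fails to be integral, and Wieczorek
\cite{Wi} treated even moduli. Milas \cite{M2} extended the vanishing
theorem to all minimal models and to $\widehat{sl}_2$. He also observed
that the zeros can leave the unit circle for other minimal models, such
as the $(3,7)$ model.

Theorem~\ref{formula} is proved in Section~\ref{s2}. In Section~\ref{s3}
we write the residue as an integral around a hexagon and estimate the
contribution of each side. Section~\ref{s4} deduces Theorems~\ref{zeros}
and~\ref{location} by counting sign changes along the unit circle, as in
\cite{RSD}. Section~\ref{s5} contains the proof of Theorem~\ref{cong}.

\section{The heat equation and the proof of Theorem~\ref{formula}}\label{s2}

We use the heat equation to exchange derivatives in $z$ for derivatives in
$\tau$, a familiar device in the theory of Jacobi forms \cite[\S3]{EZ}.
Residues of Weierstrass functions were used to study lifts of $S_p$ by
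Kaneko and Zagier \cite{KZ}.

From now on, $n$ runs over the positive integers prime to $6$. We write
$\chi(n):=\left(\frac{12}{n}\right)$, $e_n:=(n^2-1)/24$, and
$(q)_\infty:=\prod_{l\geq1}(1-q^l)$. Let
\begin{equation}\label{theta}
\vartheta(z):=e^{-\pi^2E_2z^2/6}\sigma(z)
=\frac{\sin\pi z}{\pi}\prod_{l\geq1}
\left(1+\frac{4q^l\sin^2\pi z}{(1-q^l)^2}\right).
\end{equation}
The quintuple product identity gives
\begin{equation}\label{quint}
H(z):=\eta\,\frac{\vartheta(2\lambda z)}{2\vartheta(\lambda z)}
=\sum_n\chi(n)q^{n^2/24}\cos(\pi n\lambda z).
\end{equation}
Since $4\lambda^2-\lambda^2=N$, the exponential factors cancel in
$$
\Phi(z):=\frac{\sigma(2\lambda z)}{2\sigma(\lambda z)\sigma(z)^N}
=\frac{H(z)}{\eta\,\vartheta(z)^N}.
$$
This function is odd, its poles lie in $\Lambda$, and
$\Phi(\gamma z;\gamma\Lambda)=\gamma^{-N}\Phi(z;\Lambda)$. Its Laurent
coefficients are polynomials in $E_4$ and $E_6$. Hence
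$$
R_l(\tau):=\Res_{z=0}\wp(z)^l\Phi(z)\in M_{2k+2l}\qquad(l\geq0).
$$
We write $R:=R_0$. To expand it, define $h_l\in q^l\Z[[q]]$ by
\begin{equation}\label{hl}
\sum_{l\geq0}h_lY^{2l}:=\prod_{l\geq1}
\left(1+\frac{4q^lY^2}{(1-q^l)^2}\right)^{-N}.
\end{equation}
The substitution $Y=\sin\pi z$ and the classical series
$\cos(\pi Xz)/\cos\pi z=\sum_lQ_l(X)Y^{2l}$ yield
\begin{equation}\label{expansion}
R=\frac{\pi^{2k}}{(q)_\infty}\sum_n\chi(n)q^{e_n}
\sum_{l=0}^kh_l\,Q_{k-l}(n\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{formula}]
Write $\vartheta^{-N}=\sum_{l\geq0}b_l(\tau)z^{2l-N}$, where $b_0=1$, and put
$$
L:=\sum_{l=0}^k\frac{(-8\pi^2N)^l}{(2l)!}\,b_{k-l}\,D^l.
$$
A theta series $G(z)=\sum_\mu c(\mu)q^{\mu^2/8N}\cos(\pi\mu z)$ satisfies
$\partial_z^2G=-8\pi^2N\,DG$, and so
\begin{equation}\label{resL}
\Res_{z=0}\ G(z)\vartheta(z)^{-N}=L\big(G(0)\big).
\end{equation}
For $1\leq i\leq k$, take
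$$
G(z)=\sum_{l\in\Z}(-1)^lq^{\mu_l^2/8N}\cos(\pi\mu_lz),\qquad
\mu_l=2Nl+N-2i.
$$
The triple product identity gives $G(0)=\eta\,\ch_{i,k}$. Under
$z\mapsto z+1$ and $z\mapsto z+\tau$, this series has the same
multipliers as $\vartheta^N$. Thus $G\vartheta^{-N}$ is an elliptic
function with at most one pole modulo $\Lambda$, and its residue is zero.

It follows that $y\mapsto\eta^{-1}L(\eta y)$ annihilates the $k$ linearly
independent functions $\ch_{i,k}$. This operator has order $k$ and a
constant leading coefficient, so it is a nonzero constant multiple of
$$
y\mapsto W(y,\ch_{1,k},\dots,\ch_{k,k})/W(\ch_{1,k},\dots,\ch_{k,k}).
$$
Now $(n\lambda)^2/8N=n^2/24$, so \eqref{resL} also applies to $G=H$ and
gives $R=\eta^{-1}L(\eta)$. Taking $y=1$, we see that $R$ is a nonzero
constant multiple of \eqref{quot}. By \eqref{expansion}, the constant term
of $R$ is $\pi^{2k}Q_k(\lambda)$. This is nonzero, and so proves the
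theorem, unless $\lambda$ is an odd integer. In that case $\Phi$ is itself
elliptic, and both sides vanish.
\end{proof}

For nonexceptional $k$ we therefore have
\begin{equation}\label{fourier}
(q)_\infty\calF_k=\sum_n\chi(n)q^{e_n}\sum_{l=0}^kh_lK_{n,l},
\qquad K_{n,l}:=\frac{Q_{k-l}(n\lambda)}{Q_k(\lambda)}\in\mathbb Q.
\end{equation}
We shall also need the behavior of $R$ at $\rho:=e^{\pi i/3}$, where it
vanishes to order at least $d$.

\begin{lemma}\label{deriv}
There is a constant $c>0$ for which $(4\pi i)^dR^{(d)}(\rho)=cR_d(\rho)$.
\end{lemma}

\begin{proof}
Let primes denote $\partial_z$. Put $\Theta:=\eta^3\vartheta$,
$\zeta:=\Theta'/\Theta$, and $U:=-\zeta'=\wp+\pi^2E_2/3$. The heat
equations read $4\pi i\,\partial_\tau\Theta=\Theta''$ and
$4\pi i\,\partial_\tau H=H''/N$. The first implies
$4\pi i\,\partial_\tau U=U''-2U^2+2\zeta U'$. Write
$\langle\phi\rangle:=\Res_{z=0}\phi H\Theta^{-N}$. Integrating by parts
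twice, we find that
$$
4\pi i\,\partial_\tau\langle\phi\rangle=
\big\langle4\pi i\,\partial_\tau\phi-2\zeta\phi'+\phi''/N+(N+1)U\phi\big\rangle.
$$
In particular,
$$
4\pi i\,\partial_\tau\langle1\rangle=(N+1)\langle U\rangle,\qquad
4\pi i\,\partial_\tau\langle U\rangle
=\big\langle(1+\tfrac1N)U''+(N-1)U^2\big\rangle.
$$
Since $U''=6\wp^2-g_2/2$, it follows that
$(4\pi i\,\partial_\tau)^d\langle1\rangle$ is the bracket of a polynomial
of degree $d$ in $\wp$ whose leading coefficient is a positive constant.
Finally, $\langle\wp^l\rangle=\eta^{1-3N}R_l$, and $R_l(\rho)=0$ for $l<d$
because $3\nmid k+l$.
\end{proof}

\section{Preliminaries for the proofs of Theorems~\ref{zeros} and~\ref{location}}\label{s3}

In this section $k\geq18$ is not exceptional, so that $N\geq37$ and
$\cos(\pi\lambda/2)\neq0$. We take $\tau=e^{i\theta}$ with
$\pi/3\leq\theta\leq\pi/2$, and we put
$$
x:=\cos\theta,\qquad r:=|q|=e^{-2\pi\sqrt{1-x^2}},\qquad
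S:=\frac\pi2\tan\frac\theta2=\frac\pi2\sqrt{\frac{1-x}{1+x}},
$$
$$
t:=\pi\cot\frac\theta2,\qquad q_*:=-e^{-t},\qquad
S_*:=\frac\pi2\cot\theta,\qquad \ell(s):=\log\cosh s.
$$
Both $\log r$ and $S$ are convex functions of $x\in[0,\frac12]$. We use
convexity throughout to reduce our estimates to the values of explicit
functions at a few points.

\subsection{Integration around a hexagon}

Define
$$
\Omega(q):=\prod_{l\geq1}\left(\frac{1-q^l}{1+q^l}\right)^2,\qquad
\Pi(q):=\frac{\Omega(q)^N}{(q)_\infty},\qquad
u_n:=\frac{\cos(\pi n\lambda/2)}{\cos(\pi\lambda/2)},
$$
$$
P(s)=P(s;q):=\cosh s\prod_{l\geq1}(1+c_l\sinh^2s),\qquad
c_l:=\frac{4q^l}{(1+q^l)^2},
$$
and
$$
I=I(q,S):=\sum_n\chi(n)u_nq^{e_n}J_n,\qquad
J_n:=\int_0^S\frac{\cosh(n\lambda s)}{P(s)^N}\,ds.
$$
Thus $I=J_1-u_5qJ_5-u_7q^2J_7+\cdots$. Note that $|u_n|\leq n$, however
close $\lambda$ is to an odd integer. The zeros of $\calF_k$ on the arc
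are those of
$$
f(\theta):=\frac{e^{ik\theta}R(e^{i\theta})}{2\pi^{2k-1}\cos(\pi\lambda/2)}.
$$

\begin{lemma}\label{hexagon}
The function $f$ is real, and
\begin{equation}\label{three}
f(\theta)=2\Re\left(e^{ik\theta}\Pi(q)I(q,S)\right)
+(-1)^k\frac{\Pi(q_*)I(q_*,S_*)}{|\tau-1|^{2k}}.
\end{equation}
\end{lemma}

\begin{proof}
We integrate $\Phi$ around the Voronoi cell of $0$ in $\Lambda$. Its sides
are $z=\pm\gamma(\frac12+\frac{is}\pi)$, where $|s|\leq S$ for
$\gamma\in\{1,\tau\}$ and $|s|\leq S_*$ for $\gamma=\tau-1$. Opposite
sides contribute equally because $\Phi$ is odd. By homogeneity,
\begin{equation}\label{sides}
R=\frac1{\pi^2}\sum_{\gamma\in\{1,\tau,\tau-1\}}\gamma^{-2k}
\int\Phi\left(\tfrac12+\tfrac{is}\pi;\gamma^{-1}\Lambda\right)ds.
\end{equation}
The three lattices $\gamma^{-1}\Lambda$ correspond to $\tau$, $-1/\tau$, and
$\tau_*:=1/(1-\tau)=\frac12+\frac{it}{2\pi}$, whose nomes are $q$,
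$\bar q$, and $q_*$. By \eqref{theta}, we have
$\vartheta(\frac12+\frac{is}\pi)=P(s)/(\pi\Omega(q))$. The even part of
$\cos(n\lambda(\frac\pi2+is))$ is $\cos(\pi n\lambda/2)\cosh(n\lambda s)$.
So by \eqref{quint}, the integral for $\gamma=1$ equals
$2\pi^N\cos(\pi\lambda/2)\Pi(q)I(q,S)$, and the other two are analogous.
It remains to note that $(\tau-1)^2=-|\tau-1|^2\tau$.
\end{proof}

\subsection{The long sides}

Define
$$
\kappa:=\frac{S^2}{1.8S-0.99}\quad\text{on }0\leq x\leq\tfrac14,\qquad
\kappa:=\frac{S^2}{1.38S-0.562}\quad\text{on }\tfrac14\leq x\leq\tfrac12.
$$
Either value may be used at $x=\frac14$.

\begin{lemma}\label{Pbounds}
The following hold for $0\leq s\leq S$.
\begin{enumerate}
\item We have $|\log P(s)-\ell(s)|\leq4.23\,r\sinh^2s$.
\item The function $|P(s)|/\cosh^\beta s$ is nondecreasing for
$\beta=0.923$, and also for $\beta=1$ if $x\leq\frac14$.
\item We have $\log|P(s)|\geq s^2/(2\kappa)$.
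\item If $s\leq0.9$, then $\log|P(s)|\leq1.037s^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=\sinh^2s$ and $\log P=\ell(s)+E(v)$, where
$E(v)=\sum\log(1+c_lv)$. The function $r\cosh^2S$ is log-convex in $x$. Its
values at $x=0,\frac14,\frac12$ are less than $0.01176$, $0.00769$,
$0.00899$. In particular $rv\leq0.0099$. Since
$\sum|c_l|\leq4r/(1-r)^3\leq4.053r$, we obtain $|E'(v)|\leq4.23r$. This
gives (1).

Next, $\frac{d}{ds}\log|P|=(1+2\cosh^2s\,\Re E'(v))\tanh s$. For
$x\geq\frac14$, the first factor is at least $1-8.46\cdot0.00899>0.923$.
For $x\leq\frac14$ we have $\Re q\geq0$, and so
$$
\Re\frac{c_1}{1+c_1v}=\Re\frac4{4v+2+q+q^{-1}}
\geq\frac8{(4v+2+r+r^{-1})^2}>7r^2.
$$
The other terms of $E'(v)$ total at most $5r^2$ in absolute value. Hence
$\Re E'(v)>0$ in this range, and (2) follows.

For (3), recall that $\ell(s)/s^2$ decreases and that $\ell$ lies above
its tangent lines. If $x\leq\frac14$, use $\log|P|\geq\ell$ and
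$\ell(S)\geq0.9S-0.495$. If $x\geq\frac14$, use (1) and the fact that
$(\ell(s)-4.23r\sinh^2s)/s^2$ decreases. The ratio
$\tanh^2S/\ell(S)=(1-e^{-2\ell(S)})/\ell(S)$ is largest at $x=\frac12$,
where it is less than $1.42$. As $r\sinh^2S\leq0.00899\tanh^2S$, we get
$$
\ell(S)-4.23r\sinh^2S\geq0.946\,\ell(S)\geq0.946(0.73S-0.2974)\geq0.69S-0.281.
$$
Finally, (4) follows from (1), because the second derivative of
$\ell(s)+0.0185\sinh^2s$ is at most $1.037$ on $[0,0.9]$.
\end{proof}

We measure the terms of $I$ by
$$
A_n:=\int_0^S\frac{\cosh(n\lambda s)}{|P(s)|^N}\,ds,\qquad
a_n:=r^{e_n}\frac{A_n}{A_1}.
$$
Put $Z:=e^{1/6}\sqrt{\pi/(2N)}$. For every $c>0$ we have
\begin{equation}\label{gauss}
\int_0^\infty\cosh(n\lambda s)e^{-Ns^2/(2c)}ds
=Z\sqrt c\,e^{(c-1)/6}e^{4ce_n}.
\end{equation}
When $n=1$ and $c=1/1.037$, the right side exceeds $0.9761Z$. The range
$s>0.9$ lies more than five standard deviations beyond the centers of the
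two Gaussians in the integrand, so it contributes less than $10^{-5}Z$.
Since $S>0.9$, parts (4) and (3) of Lemma~\ref{Pbounds} give
\begin{equation}\label{atilde}
A_1\geq0.976Z,\qquad
a_n\leq\tilde a_n:=\frac{\sqrt\kappa\,e^{(\kappa-1)/6}}{0.976}
\left(re^{4\kappa}\right)^{e_n}.
\end{equation}
Let $T:=\sum_{n\geq11}n\tilde a_n$. These bounds do not depend on $N$. On
each of the two intervals in the definition of $\kappa$, the function
$\log\kappa$ is increasing and convex in $S$. Hence $\tilde a_n$ and $T$
are convex in $x$ on each of them. Their values, rounded up, are as follows.
\begin{equation}\label{table}
\begin{array}{c|cc|ccc}
x&0&1/4&1/4&5/12&1/2\\ \hline
r&0.001868&0.002280&0.002280&0.003307&0.004334\\
\kappa&1.3429&1.2336&1.3253&1.2256&1.1929\\
\tilde a_7&0.204&0.119&0.261&0.234&0.303\\
T&0.174&0.047&0.345&0.282&0.592
\end{array}
\end{equation}

The first terms need sharper bounds. These come from Chebyshev's integral
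inequality: multiplying a positive measure by a nonnegative nonincreasing
function cannot increase the mean of a nondecreasing function.

\begin{lemma}\label{ratios}
We have $|J_1-A_1|\leq7.2rA_1$ and $a_5\leq111r$. If $N\geq67$, then
$$
|J_5-A_5|\leq58.2rA_5,\qquad a_5\leq92.6r,\qquad a_7\leq121ra_5.
$$
If $N\geq67$ and $x\leq\frac14$, then $a_5\leq63.8r$ and $a_7\leq77.7ra_5$.
\end{lemma}

\begin{proof}
Let $M=\beta N$, with $\beta$ as in Lemma~\ref{Pbounds}(2). For
$n\lambda<M$, put
$$
B_n(M):=\int_0^\infty\frac{\cosh(n\lambda s)}{\cosh^Ms}\,ds
=\frac{2^{M-2}}{\Gamma(M)}\,\Gamma\Big(\frac{M+n\lambda}2\Big)
\Gamma\Big(\frac{M-n\lambda}2\Big).
$$
The function $|P(s)|^{-N}\cosh^Ms$, extended by $0$ for $s>S$, is
nonincreasing. Chebyshev's inequality therefore gives
$A_n/A_{n'}\leq B_n/B_{n'}$ for $n>n'$. By the product formula for $\Gamma$,
$$
\log\frac{B_n}{B_{n'}}=\sum_{l\geq1}\frac{n^{2l}-n'^{\,2l}}{3^l\,l}\,
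N^l\sum_{i\geq0}(M+2i)^{-2l}.
$$
Each term decreases as $N$ grows, since
$$
M^{2l-1}\sum_{i\geq0}(M+2i)^{-2l}
=\frac1{(2l-1)!}\int_0^\infty\frac{y^{2l-1}e^{-y}\,dy}{M(1-e^{-2y/M})}
$$
decreases with $M$. So the bounds for $a_5$ and $a_7$ follow from these values:
$$
\begin{array}{c|ccc}
(N,\beta)&(37,\,0.923)&(67,\,0.923)&(67,\,1)\\ \hline
B_5/B_1&110.9&92.50&63.78\\
B_7/B_5&&119.95&77.66
\end{array}
$$
By Lemma~\ref{Pbounds}(1), the ratio $|J_n-A_n|/A_n$ is at most $4.23r$
times the mean of $N\sinh^2s$ for the measure defining $A_n$. By
Chebyshev's inequality again, this mean is at most
$$
N\left(\frac{B_n(M-2)}{B_n(M)}-1\right)
=\frac{N(n^2\lambda^2+M-2)}{(M-2)^2-n^2\lambda^2}
\leq\frac{n^2/3+\beta}{(\beta-2/N)^2-n^2/(3N)}.
$$
For $\beta=0.923$, this is less than $1.69$ if $n=1$ and $N\geq37$, and it
is less than $13.75$ if $n=5$ and $N\geq67$.
\end{proof}

\subsection{The short sides}

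The relative size of the last term of \eqref{three} is
$$
\calE:=\frac{\Pi(q_*)\,|I(q_*,S_*)|}{2\,|\tau-1|^{2k}\,|\Pi(q)|\,A_1}.
$$
Let $\wf,\wf_1,\wf_2$ be Weber's functions, and put
$$
g:=\log\frac2{\wf(it/\pi)^3}
=\log2-\frac t8-3\sum_{l\geq1}\log\left(1+e^{-(2l-1)t}\right).
$$
This function is concave in $t$ and invariant under $t\mapsto\pi^2/t$, so it
decreases for $t\geq\pi$. Since
$$
t=\pi\cot\frac\theta2=\pi\sqrt{\frac{1+x}{1-x}}=2S_*+\sqrt{4S_*^2+\pi^2}
$$
is convex in each of $\theta$, $x$, and $S_*$, the function $g$ is concave in
each of them. It increases with $\theta$, and it vanishes at $\theta=\pi/3$
because $\wf(i\sqrt3)^3=2$. We record that
\begin{equation}\label{gvalues}
g|_{\theta=7\pi/18}>0.0987,\qquad g|_{x=1/4}>0.1346,\qquad g|_{x=5/12}>0.0588.
\end{equation}

\begin{lemma}\label{short}
We have
$$
\calE\leq0.62\,e^{-0.6Ng}\sum_n|u_n|e^{-e_n/2}\leq4.94\,e^{-0.6Ng}.
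$$
\end{lemma}

\begin{proof}
On the arc we have $|\wf_1(\tau)|=|\wf_2(\tau)|$ and
$|\wf(\tau)|=|\wf_2(\tau_*)|=\sqrt2/\wf(it/\pi)$. Together with
$\wf\wf_1\wf_2=\sqrt2$ and $\Omega=2\eta^2/\wf_2^2$, this gives
$$
\frac{\Omega(q_*)}{|\tau-1|\,|\Omega(q)|}
=\left|\frac{\wf_2(\tau)}{\wf_2(\tau_*)}\right|^2=e^{-g}.
$$
As $|(q)_\infty|\leq1.005$ and $(q_*)_\infty\geq1$, it follows that
\begin{equation}\label{Efirst}
\calE\leq1.005\,\sin\tfrac\theta2\cdot e^{-Ng}\,|I(q_*,S_*)|/A_1.
\end{equation}

We claim that
\begin{equation}\label{absorb}
\log P(s;q_*)+0.4g\geq\frac{2s^2}{t-\frac12}\qquad(0\leq s\leq S_*).
\end{equation}
For the nome $q_*$ we have $c_1=-1/\sinh^2(t/2)$ and
$0<-c_{2l+1}<c_{2l}/2$. So the factors of $P$ with indices $2l$ and $2l+1$
have product at least $1$, and the left side of \eqref{absorb} is at least
$$
\ell(s)+\log\left(1-\frac{\sinh^2s}{\sinh^2(t/2)}\right)+0.4g.
$$
After division by $s^2$ this expression decreases, so it suffices to bound
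it at $s=S_*$. The Cauchy-Schwarz inequality gives
$t\geq(36S_*+12\pi)/13$, and hence
$$
\frac{\sinh S_*}{\sinh(t/2)}\leq
\frac{\max_{s\geq0}e^{-18s/13}\sinh s}{\sinh(6\pi/13)}<0.147.
$$
The logarithm above therefore exceeds $-0.022$, and the claim reduces to the
positivity of
$$
G(S_*):=\ell(S_*)+0.4g-\frac{2S_*^2}{2.769S_*+2.399}-0.022.
$$
At $S_*=0,\ 0.3,\ 0.55,\ 0.73,\ \pi/\sqrt{12}$, the values of $G$ exceed
$0.047$, $0.027$, $0.009$, $0.0048$, $0.007$. The two middle terms of $G$
are concave, so $G''\leq1$. On an interval of length $h$, then, $G$ is at
least its smaller endpoint value minus $h^2/8$. This is positive on all four
intervals, which proves \eqref{absorb}.

Now apply \eqref{gauss} with $c=(t-\frac12)/4$, for which
$|q_*|e^{4c}=e^{-1/2}$. We obtain
$$
e^{-Ng}|I(q_*,S_*)|\leq
Z\sqrt c\,e^{(c-1)/6}e^{-0.6Ng}\sum_n|u_n|e^{-e_n/2}.
$$
Here $e^{(c-1)/6}<1.04001$, and
$$
4c\sin^2\tfrac\theta2=\tfrac\pi2\sin\theta+\tfrac14\cos\theta-\tfrac14
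\leq\sqrt{\tfrac{\pi^2}4+\tfrac1{16}}-\tfrac14<1.3406.
$$
The first inequality of the lemma now follows from \eqref{atilde} and
\eqref{Efirst}. The second holds because $\sum_nne^{-e_n/2}<7.96$.
\end{proof}

\section{The zeros of $\calF_k(\tau)$}\label{s4}

We first prove two lemmas on the sign of $f$, keeping the hypotheses and
notation of Section~\ref{s3}. With $w:=2\cos\pi\lambda$, we have
$$
u_5=w^2-w-1,\qquad u_7=w^3-w^2-2w+1.
$$
There are two cases, according to the distance from $\lambda$ to the
nearest odd integer.

\smallskip
\noindent\emph{Case A: $w\geq-1$.} Here $|\cos(\pi\lambda/2)|\geq\frac12$,
so $|u_n|\leq2$ for all $n$. On $[-1,2]$ we have $2|u_5|+|u_7|\leq3.07$ and
$|u_7|\leq1.64$. Consequently
\begin{equation}\label{pair}
a|u_5|+b|u_7|\leq0.715a+1.64b\qquad(0\leq a\leq2b).
\end{equation}
If $a_5\leq a$ and $a_7\leq b$ for such a pair $(a,b)$, then
\begin{equation}\label{caseA}
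\sum_{n\geq5}|u_n|a_n\leq0.715a+1.64b+\tfrac2{11}T.
\end{equation}

\smallskip
\noindent\emph{Case B: $w<-1$.} Here $\lambda$ is within $\frac13$ of an odd
integer. As $N\geq37$, this forces $\lambda>\frac{14}3$, and so $N\geq67$.
On $[-2,-1]$ we have
\begin{equation}\label{caseB}
0<u_5\leq5,\qquad |u_7|\leq1.4\,u_5.
\end{equation}

\begin{lemma}\label{corner}
If $\theta-\pi/3$ is positive and sufficiently small, then
$(-1)^{\lceil k/3\rceil}f(\theta)>0$.
\end{lemma}

\begin{proof}
Put $\delta=\theta-\pi/3$, so that $\tau-\rho=i\rho\delta+O(\delta^2)$.
Since $\rho^{k+d}=(-1)^{\lceil k/3\rceil}$, Lemma~\ref{deriv} gives
$$
(-1)^{\lceil k/3\rceil}f(\theta)
=c'\,\frac{R_d(\rho)}{\cos(\pi\lambda/2)}\,\delta^d+O(\delta^{d+1})
$$
with $c'>0$. We compute $R_d(\rho)$ as in \eqref{sides}. The hexagon is now
regular and $3\mid k+d$, so all of its sides contribute equally. Hence
$R_d(\rho)/\cos(\pi\lambda/2)$ is a positive multiple of the series
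$I(-r,S)$ at $x=\frac12$, with the weight $\wp(\frac12+\frac{is}\pi)^d$
inserted in each integral.

On the open segment from $\frac12$ to $\rho$, the function $\wp$ is real, has
no critical point, and tends to $-\infty$. It vanishes at the vertex
$(1+\rho)/3$ of the hexagon, which is fixed modulo $\Lambda$ by a rotation of
order $3$. So the weight is nonnegative and nonincreasing on $[0,S]$. By
Chebyshev's inequality it increases no ratio $A_n/A_{n'}$ with $n>n'$, and
our upper bounds for $a_n$ and $a_7/a_5$ remain valid. Moreover $P>0$, so
that $J_n=A_n$.

In Case A, we use \eqref{caseA} with $(a,b)=(0.482,0.303)$ and
$T\leq0.592$ to get $I/A_1>0.05$. In Case B, we have
$|u_7|a_7\leq169.4\,r\,u_5a_5<u_5a_5$, and therefore
$$
I/A_1\geq1+u_5a_5-|u_7|a_7-T>0.4.\qedhere
$$
\end{proof}

The oscillation of $f$ is governed by the phase
$$
\Psi(\theta):=k\theta+\Im\log\Pi(q),\qquad
\Psi(\pi/3)=k\pi/3,\quad\Psi(\pi/2)=k\pi/2.
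$$
In the power series $\log\Pi(q)$, the coefficient of $q$ is $1-4N$, and that
of $q^l$ is at most $4Nl$ in absolute value. Since
$|\Im q^l|\leq lr^{l-1}\Im q$, we have
\begin{equation}\label{phase}
\Psi(\theta)\leq k\theta-3.9N\Im q\leq k\theta.
\end{equation}

\begin{lemma}\label{main}
If $\Psi(\theta)\geq k\pi/3+\pi$, then $\Re I/A_1>\calE$.
\end{lemma}

\begin{proof}
Put $\mathcal L:=1-\Re I/A_1$. We must show that $\mathcal L+\calE<1$. By
\eqref{phase}, we have $\delta:=\theta-\pi/3\geq\pi/k$. For reference,
$x=\frac5{12}$ corresponds to $\delta=0.0938\ldots$.

\smallskip
\noindent\emph{Case A.} Since $g$ is increasing and concave in $\theta$ and
vanishes at $\pi/3$,
$$
Ng\geq2k\,g|_{\delta=\pi/k}\geq36\,g|_{\delta=\pi/18}>3.55.
$$
By \eqref{pair} we have $\sum|u_n|e^{-e_n/2}<2.27$, and so
Lemma~\ref{short} gives $\calE<0.17$. By Lemma~\ref{ratios},
$$
\mathcal L\leq7.2r+\sum_{n\geq5}|u_n|a_n.
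$$
If $N\geq67$, then \eqref{caseA} applies with $(a,b)=(0.402,0.211)$ and
$T\leq0.592$. If $N\leq65$, then $\delta\geq\pi/32$ and $x<\frac5{12}$, so by
\eqref{table} it applies with $(a,b)=(0.368,0.261)$ and $T\leq0.345$. In both
situations $\mathcal L<0.78$.

\smallskip
\noindent\emph{Case B.} As $N\geq67$, we have $\calE\leq4.94e^{-40.2g}$. This
bound is increasing and convex in $x$. By \eqref{gvalues}, it is less than
$0.023$ at $x=\frac14$ and less than $0.466$ at $x=\frac5{12}$.

Suppose first that $x\leq\frac14$. Lemma~\ref{ratios} gives
$$
\mathcal L\leq7.2r+5a_5+7a_7+T\leq326.2r+34701r^2+T.
$$
The right side is convex in $x$. It is less than $0.905$ at $x=0$ and less
than $0.972$ at $x=\frac14$. Hence $\mathcal L+\calE<0.995$.

For $x\geq\frac14$ we make use of the argument $2\pi x$ of $q$. By
\eqref{caseB} and Lemma~\ref{ratios},
$$
\Re(u_5qJ_5+u_7q^2J_7)/A_1\leq u_5a_5(\cos2\pi x+58.2r+169.4r).
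$$
With $h(x):=\cos2\pi x+228r$, it follows that
\begin{equation}\label{LB}
\mathcal L\leq7.2r+463\,r\max(h(x),0)+T.
\end{equation}
The function $h$ is convex on $[\frac14,\frac12]$. It is less than $0.52$ at
$\frac14$, and it is negative at $\frac5{12}$ and at $\frac12$.

If $\frac14\leq x\leq\frac5{12}$, put $\xi:=6(x-\frac14)\in[0,1]$. Convexity
gives $h\leq0.52(1-\xi)$, $r\leq0.00228(1+\xi/2)$, and
$\calE\leq0.023+0.443\xi$. Therefore
$$
\mathcal L+\calE\leq0.024+0.549(1-\xi)(1+\xi/2)+0.345+0.023+0.443\xi<0.97.
$$

Finally, suppose that $x\geq\frac5{12}$. Then \eqref{LB} gives
$\mathcal L\leq0.032+0.592$. In this range
$$
\Im q=r\sin2\pi x\geq6r(\tfrac12-x)\geq3\sqrt3\,r\delta\geq0.017\delta.
$$
So \eqref{phase} yields $\pi\leq(\frac12-3.9\cdot0.017)N\delta$, whence
$N\delta>7.24$. By concavity and \eqref{gvalues}, we have $g\geq0.626\delta$.
Thus $Ng>4.5$ and $\calE<0.333$, and $\mathcal L+\calE<0.96$.
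\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
Suppose first that $k\geq18$. Put $l_0:=\lceil k/3\rceil$ and
$\theta_{l_0}:=\pi/3$. For $l_0<l\leq\lfloor k/2\rfloor$, let $\theta_l$ be the
least $\theta\in[\pi/3,\pi/2]$ with $\Psi(\theta)=l\pi$. These points increase
with $l$. By Lemmas~\ref{hexagon} and~\ref{main},
$$
(-1)^lf(\theta_l)\geq2|\Pi(q)|A_1\left(\Re I/A_1-\calE\right)>0\qquad(l>l_0).
$$
Together with Lemma~\ref{corner}, this shows that $f$ has a zero in each of
the $m$ intervals $(\theta_{l-1},\theta_l)$. The function $j$ maps the open
arc bijectively onto $(0,1728)$, and $\Delta E_4E_6$ does not vanish there.
Since $\widetilde F(\calF_k,X)$ has degree $m$, we have found all of its roots.

For $k\leq17$ we have $m\leq2$, and we compute directly. Write
$\calF_k=1+\alpha_1q+\alpha_2q^2+\cdots$. By \eqref{fourier},
\begin{align*}
\alpha_1&=1-4NK_{1,1}-K_{5,0},\\
\alpha_2&=1+\alpha_1-12NK_{1,1}+8N(N+1)K_{1,2}+4NK_{5,1}-K_{7,0}.
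\end{align*}
If $\calF_k/(E_4^dE_6^\epsilon)=1+\beta_1q+\beta_2q^2+\cdots$, then
$$
\widetilde F(\calF_k,X)=\begin{cases}
X-720+\beta_1&\text{if }m=1,\\
X^2-(1440-\beta_1)X+125280-696\beta_1+\beta_2&\text{if }m=2.
\end{cases}
$$
We have $m=0$ for $k=2,3,4,5,7$, and $k=13$ is exceptional. For the remaining
$k$, these exact formulas give the following approximate values.
$$
\begin{array}{r|r|r||r|r|r|l}
k&\alpha_1&\text{root}&k&\alpha_1&\alpha_2&\text{roots}\\ \hline
6&-199.9&919.9&12&-489.0&168950&420.7,\ 1508.3\\
8&68.6&891.4&14&-479.9&140539&601.6,\ 1558.3\\
9&13.0&203.0&15&-365.1&75375&168.3,\ 1132.9\\
10&-154.5&1354.5&16&-234.7&20906&591.6,\ 1563.1\\
11&-348.6&804.6&17&-129.7&-7371&172.3,\ 1133.3
\end{array}
$$
In each case the roots are distinct and lie in $(0,1728)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{location}]
In terms of Jacobi's theta constants, $\Omega=\vartheta_3\vartheta_4$. Put
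$\mu:=\vartheta_4^4/\vartheta_3^4$. On the arc we have $-\bar\tau=-1/\tau$, and
so $\bar\mu=1-\mu$ and $\overline{\vartheta_3^2}=-i\tau\vartheta_3^2$. Hence
$\mu=e^{-i\omega}/(2\cos\omega)$ for some $\omega\in(-\pi/2,\pi/2)$, and
$$
j=256\,\frac{(1-\mu\bar\mu)^3}{(\mu\bar\mu)^2}=\mathcal J(\omega),\qquad
4\arg\Omega=\pi-2\theta-\omega.
$$
It follows that $\omega$ decreases from $\pi/3$ to $0$ as $\theta$ increases,
and that
$$
\Psi=\frac k2(\pi-\omega)+\arg\frac{\Omega(q)}{(q)_\infty}.
$$
The last term is less than $0.03$ in absolute value. The zero corresponding to
$\omega_i$ lies in $(\theta_{l-1},\theta_l)$ with
$l=\lfloor k/2\rfloor+1-i$. Evaluating $\Psi$ at these two endpoints gives
$|k\omega_i-2\pi\cdot i|<2\pi+0.06<7$.
\end{proof}

\section{Congruences and supersingular polynomials}\label{s5}

We use three classical facts for primes $p\geq5$ (see \cite{KZ}):
$$
E_{p-1}\equiv1,\qquad E_{p+1}\equiv E_2,\qquad
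F(E_{p-1},X)\equiv S_p(X)\pmod p.
$$
The last is due to Deligne, and it gives
$\widetilde F(E_{p-1},X)\equiv\widetilde S_p(X)$. As in \cite{MMO}, we combine
it with the fact that congruent $p$-integral forms of the same weight have
congruent divisor polynomials.

Below, $\nu$ runs over positive odd integers, $v:=\mathrm{ord}_p$, and all
congruences are modulo $p$. The hypotheses of Theorem~\ref{cong} exclude
exceptional $k$, and the coefficients in \eqref{fourier} are
\begin{equation}\label{K}
K_{n,l}=\frac{(2k)!/(2k-2l)!}{\prod_{i=1}^l\left((N-2i)^2-\lambda^2\right)}
\cdot\prod_{\nu<N-2l}\frac{\nu^2-n^2\lambda^2}{\nu^2-\lambda^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cong}]
(1) Since $v(\lambda^2)=a$ is odd, we have
$v(\nu^2-\lambda^2)=\min(2v(\nu),a)$. So each factor of the last product in
\eqref{K} is $p$-integral. It is congruent to $n^2$ if
$p^{(a+1)/2}\mid\nu$, and to $1$ otherwise. Exactly $t$ of the $\nu<N$ are of
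the first kind, and so $K_{n,0}\equiv n^{2t}$.

Now let $l\geq1$. The numerator $(2k)!/(2k-2l)!$ is divisible by $(l!)^2$, and
$v((N-2i)^2-\lambda^2)=\min(2v(i),a)$. Hence
$$
v(K_{n,l})\geq\sum_{i=1}^l\max(2v(i)-a,0).
$$
This is always nonnegative, and it is positive if $l\geq p^a$. If
$1\leq l<p^a$, then $h_l\equiv0$, because \eqref{hl} is a $p^a$-th power in
$\Z[[q,Y^2]]$. Only the terms with $l=0$ survive in \eqref{fourier}, and we get
$$
(q)_\infty\calF_k\equiv\sum_n\chi(n)n^{2t}q^{e_n}=(q)_\infty V_{2t}.
$$
If $t\geq1$, the term $n=p$ shows that this series is not congruent to
$(q)_\infty$. So $\calF_k\equiv1$ exactly when $t=0$, that is, when $N=p$.

By Ramanujan's differential equations and the recursion
$V_{2t+2}=(24D+E_2)V_{2t}$, the series $V_{2t}$ is a homogeneous element of
weight $2t$ in $\Z[E_2,E_4,E_6]$. Replacing each power $E_2^i$, $0\leq i\leq t$,
by $E_{p+1}^iE_{p-1}^{t-i}$ produces a congruent form $G\in M_{t(p+1)}$. The
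number $e:=(2k-t(p+1))/(p-1)$ is an integer with $e\geq t+1$, and
$\calF_k\equiv E_{p-1}^eG$ is a congruence between forms of weight $2k$. Using
$E_4^3=j\Delta$ and $E_6^2=(j-1728)\Delta$, we see that $F(E_{p-1}^eG,X)$ is
divisible by $F(E_{p-1},X)\widetilde F(E_{p-1},X)^{e-1}$. This proves (1).

(2) Here $\lambda^2\equiv4/3$ is a quadratic nonresidue, so all the factors
$\nu^2-\lambda^2$ are $p$-adic units. As $2k=p+3$, we have $K_{n,l}\equiv0$ for
$l\geq2$. From $\prod_{\nu\leq p}(Y-\nu^2)\equiv Y(Y^{(p-1)/2}-1)$ we obtain
$$
\prod_{\nu\leq p}\frac{\nu^2-n^2\lambda^2}{\nu^2-\lambda^2}\equiv n^2.
$$
Therefore $K_{n,0}\equiv\frac12n^2(3-n^2)$ and $K_{n,1}\equiv\frac94n^2$. Also
$h_1=\frac N6(E_2-1)\equiv\frac23(E_2-1)$. Substituting in \eqref{fourier}, we
find that
$$
\calF_k\equiv\tfrac12(3E_2V_2-V_4)=E_4.
$$
Hence $\calF_k\equiv E_4E_{p-1}$ in weight $p+3$. Since
$F(E_4E_{p-1},X)=XF(E_{p-1},X)$, the proof is complete.
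\end{proof}

\begin{remark}
The problem of finding all pairs $(k,p)$ with $\calF_k\equiv1\pmod p$ is raised
in \cite[\S5]{MMO}. Theorem~\ref{cong} settles it when $p\geq5$ and
$\mathrm{ord}_p(N)$ is odd. We do not settle it in general.
\end{remark}

\end{document}
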